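\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\h}{h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Spch}{\Spc^{\h}}
\newcommand{\modC}{{\sf mod}\text{-}\mathbf C}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
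\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\uT}{\underline{\mathbf T}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Br}{\mathfrak B}
\newcommand{\Sy}{\mathfrak S}
\numberwithin{equation}{section}

\begin{document}
\title{Nerves of Steel for Finite Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homological comparison map $\Spch \uT \to \Spc \uT$ is shown to be a homeomorphism for the stable category of every finite tensor category $\bT$ over a perfect field of any characteristic. This proves the Nerves of Steel conjecture for finite tensor categories, posed by Nakano, Vashaw and Yakimov. No braiding, finite generation of cohomology, Noetherianity or stratification is assumed.

The proof rests on a lower bound. If a central morphism separates two homological primes over the same Balmer prime, then the braid groups act on the tensor powers of its cone through algebras of factorial size. The same bound gives Nerves of Steel for all rigid braided monoidal triangulated categories of subfactorial growth over any field. A nilpotence theorem for finite tensor categories is deduced, and a planar example shows that a growth bound alone does not suffice in the absence of a braiding.
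\end{abstract}
\maketitle

\section{Introduction}

The thick ideals of a rigid symmetric monoidal triangulated category $\bC$ are governed by its Balmer spectrum $\Spc \bC$ \cite{Bal05}. Computations of this space usually start from a supply of functors on which vanishing can be tested, such as the residue fields of a scheme, Carlson's shifted cyclic subgroups \cite{Car83}, or the $\pi$-points of Friedlander and Pevtsova \cite{FP07}. Building on work with Krause and Stevenson \cite{BKS19}, Balmer \cite{Bal20} found an intrinsic substitute. The maximal Serre ideals of the module category $\modC$ form the {\em homological spectrum} $\Spch \bC$, the associated quotient functors detect tensor nilpotence, and there is a surjection
\[
\phi : \Spch \bC \to \Spc \bC .
\]
The category satisfies {\em Nerves of Steel} if $\phi$ is a homeomorphism. Each Balmer prime then has exactly one homological residue field.

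Examples of Barthel--Hyslop--Ramzi \cite{BHR} and Coulembier \cite{Cou} show that this can fail. In the positive direction, Barthel--Heard--Sanders \cite{BHS23} derived it from stratification, and Hyslop \cite{Hys} proved it for Schur-finite rigid symmetric monoidal stable $\infty$-categories over $\mathbb Q$.

The stable category $\uT$ of a finite tensor category \cite{EO04}, for instance the stable module category of a finite-dimensional Hopf algebra, is usually not symmetric or even braided. Nakano, Vashaw and Yakimov developed tensor triangular geometry in this generality \cite{NVY22,NVY24}, and in \cite{NVY} they extended the homological spectrum to it. They proved Nerves of Steel when the Balmer spectrum is Noetherian and stratifies the big category, and a uniformity condition holds. They applied this to the Benson--Witherspoon Hopf algebras and to coordinate rings of finite group schemes. Their concluding conjecture \cite[Conjecture 9.1]{NVY} asserts that, for every finite tensor category, the maps
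\begin{equation}
\label{three}
\Spch \uT \xrightarrow{\ \phi\ } \Spc \uT \mathrel{\mathop{\rightleftarrows}^{\rho}_{\eta}} \Proj C^\bullet
\end{equation}
are homeomorphisms, where $C^\bullet$ is the categorical center of the cohomology ring. The assertion about $\rho$ and $\eta$ goes back to \cite[Conjecture E]{NVY24} and is not addressed here. Our main result proves the assertion about $\phi$.
\medskip

\noindent
{\bf Theorem A.} {\em Let $\bT$ be a finite tensor category over a perfect field, for example an algebraically closed field of any characteristic. Then
\[
\phi : \Spch \uT \to \Spc \uT
\]
is a homeomorphism. More precisely, the Serre ideals lying over a prime $\bP$ of $\uT$ have a largest member $\bS_\bP$, and $\bP \mapsto \bS_\bP$ is a bijection onto the set of maximal Serre ideals.}
\medskip

The proof uses neither cohomology nor any knowledge of $\Spc \uT$. Its main ingredient is a result on braid group actions. For an object $X$ of a $k$-linear braided category, let $d_n(X)$ be the dimension of the subalgebra of $\End(X^{\otimes n})$ spanned by the braids on $n$ strands.
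\medskip

\noindent
{\bf Definition.} The object $X$ has {\em subfactorial growth} if every $d_n(X)$ is finite and $d_n(X)^{1/n} = o(n)$.
\medskip

This holds whenever $\dim \End(X^{\otimes n})$ is bounded by an exponential function of $n$.
\medskip

\noindent
{\bf Theorem B.} {\em Let $\bC$ be an essentially small rigid braided monoidal triangulated category, linear over an arbitrary field. If every object of $\bC$ has subfactorial growth, then $\bC$ satisfies Nerves of Steel.}
\medskip

Theorem B extends the Nerves of Steel part of Hyslop's theorem to braided categories and to positive characteristic, and it needs no enhancement. The bound $o(n)$ cannot be relaxed to $O(n)$, because the counterexample of \cite{Cou} is symmetric and so has $d_n(X) \le n!$.

Theorem A controls the functors that play the role of $\pi$-points for $\bT$. By a {\em monoidal homological functor} we mean a homological functor $H$ to an abelian monoidal category that is strong monoidal. Its {\em kernel} is the thick ideal of objects that it sends to zero.
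\medskip

\noindent
{\bf Theorem C.} {\em Let $\bT$ be as in Theorem A.
\begin{enumerate}
\item[(a)] Suppose that two monoidal homological functors on $\uT$ have the same kernel, and that their targets have simple unit objects. Then they vanish on the same morphisms.
\item[(b)] Let $\{H_i\}$ be a family of monoidal homological functors on $\uT$ such that every prime is the kernel of some $H_i$. If $H_i(f)=0$ for all $i$, then $f^{\otimes n}=0$ in $\uT$ for some $n$.
\end{enumerate}}
\medskip

Finite tensor categories have at most exponential growth, so one may ask whether Theorems A and B are cases of a single statement about growth. The obvious common generalization is false.
\medskip

\noindent
{\bf Theorem D.} {\em There is a $\mathbb C$-linear rigid monoidal triangulated category that fails Nerves of Steel, although $\dim \End(X^{\otimes n})$ is exponentially bounded for each of its objects $X$.}
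\medskip

Here is the idea of the proofs of Theorems A and B. Two distinct homological primes are separated by a morphism $b : \unit \to X$ that is injective at the first and zero at the second. Let $Y$ be its cone. At the first prime, $X$ is an extension of $Y$ by $\unit$. At the second, $X$ is a subobject of $Y$. If both lie over the same Balmer prime, then the same linear combinations of braids act nilpotently at both. It follows that the braid groups cannot distinguish $Y$ from $Y \oplus \unit$ up to nilpotents. Iterating, every simple representation of every symmetric group occurs in the tensor powers of $Y$, which forces factorial growth. For a finite tensor category, induction to the Drinfeld center provides a central $b$, to which this argument applies.

The closest antecedent is the comparison of Schur functors along a triangle in \cite{Hys}, which draws on Deligne's work \cite{Del02}. Etingof and Penneys \cite{EP} played $n!$ braids against exponential growth in order to prove rigidity in semisimple braided categories. Central objects were brought into the study of $\Spc \uT$ by Vashaw \cite{Vas24} and Negron--Pevtsova \cite{NP23}.

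Section \ref{sec2} sets up homological primes, and Section \ref{sec3} contains the lower bound. Theorems B, A, C and D are proved in Sections \ref{sec4}, \ref{sec5}, \ref{sec6} and \ref{sec7}, respectively.

\section{The module category and homological primes}
\label{sec2}

\noindent
{\bf Assumption.} {\em Throughout, $k$ is a field and $\bC$ is an essentially small $k$-linear rigid monoidal triangulated category, whose tensor product is bilinear and exact in each variable.}
\medskip

All ideals are two-sided. A proper thick ideal $\bP$ is {\em prime} if, whenever $A \otimes C \otimes B \in \bP$ for all $C$, one of $A$, $B$ lies in $\bP$. The primes form the space $\Spc \bC$, whose basic closed sets are $V(A)=\{\bP : A \notin \bP\}$.

Let $\modC$ be the abelian category of finitely presented contravariant additive functors on $\bC$, with Yoneda embedding $\h : A \mapsto \hat A$. We use the following standard facts; see \cite[Section 2]{Bal20} and \cite[Section 3]{NVY}.
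\begin{enumerate}
\item[(i)] The functor $\h$ is homological, and every homological functor on $\bC$ extends to an exact functor on $\modC$. Every object of $\modC$ is the image of some $\hat f$.
\item[(ii)] The category $\modC$ has a right exact tensor product for which $\h$ is monoidal. The functors $\hat A \otimes -$ and $- \otimes \hat A$ are exact.
\end{enumerate}
A {\em Serre ideal} is a Serre subcategory of $\modC$ that is closed under tensoring on both sides. By (i) and (ii), it is enough to check closure under tensoring with the objects $\hat A$. A Serre ideal $\bS$ is said to {\em lie over} the thick ideal $\h^{-1}(\bS)$.

We call a morphism $f$ of $\bC$ {\em zero}, {\em injective}, {\em surjective} or {\em invertible at} $\bS$ if $\hat f$ has this property in the quotient $(\modC)/\bS$. By (ii), each of these properties passes from $f$ to $\id_A \otimes f \otimes \id_B$, and in particular to $\Sigma^{\pm1} f$. The long exact sequence of a triangle then gives
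\begin{equation}
\label{inv}
f \text{ is invertible at } \bS \iff \operatorname{cone}(f) \in \h^{-1}(\bS).
\end{equation}

\begin{definition}
\label{hprime}
A {\em homological prime} is a Serre ideal that lies over a prime $\bP$ and is maximal among the Serre ideals lying over $\bP$. The set of homological primes is $\Spch \bC$, the comparison map is $\phi(\bS)=\h^{-1}(\bS)$, and the basic closed sets of $\Spch \bC$ are the sets $\phi^{-1}(V(A))$.
\end{definition}

In \cite{NVY}, homological primes are described both in this way and in terms of Serre primes; see \cite[Remark 4.4 and Proposition 5.1]{NVY}. We work with Definition \ref{hprime} throughout. The next lemma is \cite[Theorem 4.6]{NVY}, and we include a direct proof from this definition.

\begin{lemma}
\label{max}
\hfill
\begin{enumerate}
\item[(a)] Every maximal Serre ideal is a homological prime.
\item[(b)] Suppose that every thick ideal of $\bC$ is generated by objects $Z$ such that $Z \otimes C \cong C \otimes Z$ for all $C$. Then every homological prime is a maximal Serre ideal.
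\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bS$ be maximal. Then $\bP=\h^{-1}(\bS)$ is proper. Suppose that $A\otimes C\otimes B \in \bP$ for all $C$, and that $B \notin \bP$. The objects $G$ with $\hat A \otimes \hat C \otimes G \in \bS$ for all $C$ form a Serre ideal containing $\bS$ and $\hat B$. This ideal contains $\hat\unit$, so $A \in \bP$.

(b) Let $\bS$ be a homological prime over $\bP$, and let $\bS' \supsetneq \bS$ be a Serre ideal. Then $\h^{-1}(\bS') \supsetneq \bP$, so $\h^{-1}(\bS')$ contains an object $Z \notin \bP$ that commutes with all objects. The class
\[
\bN=\{G : \hat Z \otimes G \in \bS\}
\]
is a Serre ideal containing $\bS$. If $Z \otimes B \in \bP$, then $Z \otimes C \otimes B \cong C \otimes Z \otimes B \in \bP$ for all $C$, and so $B \in \bP$. Thus $\bN$ lies over $\bP$, and $\bN=\bS$.

Let $G$ be the cokernel of the evaluation $\h(Z^* \otimes Z) \to \hat\unit$. Since $\id_Z \otimes \ev$ is a split epimorphism, $\hat Z \otimes G=0$. Hence $G \in \bS$. As $\h(Z^*\otimes Z) \in \bS'$, we get $\hat\unit \in \bS'$.
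\end{proof}

For $f : A \to B$, let $f' : A \otimes {}^*B \to \unit$ be the mate of $f$ under duality. Then
\begin{equation}
\label{mate}
f'=\ev \circ (f \otimes \id), \qquad f=(f' \otimes \id_B)\circ(\id_A \otimes \coev).
\end{equation}

\begin{lemma}
\label{functor}
Let $H : \bC \to \bA$ be a monoidal homological functor, and let $\bS_H$ be the kernel of its exact extension to $\modC$. Then $\bS_H$ is a Serre ideal lying over the kernel of $H$, and $f$ is zero at $\bS_H$ if and only if $H(f)=0$. If the unit of $\bA$ is simple, then $\bS_H$ is maximal.
\end{lemma}

\begin{proof}
By exactness, $\im \hat f \in \bS_H$ if and only if $H(f)=0$. This condition passes to $\id_A \otimes f \otimes \id_B$, so $\bS_H$ is an ideal by (i) and (ii).

Suppose that the unit of $\bA$ is simple, so that $\bS_H$ is proper, and let $\bS' \supsetneq \bS_H$ be a Serre ideal. There is an $f$ that is zero at $\bS'$ with $H(f) \neq 0$. By \eqref{mate}, the same is true of $f'$. Then $H(f')$ is an epimorphism. So $f'$ is both zero and surjective at $\bS'$, and $\hat\unit \in \bS'$.
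\end{proof}

\begin{remark}
\label{reduce}
Lemma \ref{functor}, applied to $\bC \to \bC/\bP \to {\sf mod}\text{-}(\bC/\bP)$, produces a Serre ideal over any prime $\bP$. By Zorn's lemma, every Serre ideal over $\bP$ is contained in a homological prime over $\bP$. So $\phi$ is surjective. If $\phi$ is also injective, then it is a homeomorphism by the definition of the topology, and the homological prime over $\bP$ contains every Serre ideal over $\bP$.
\end{remark}

The last lemma of this section is a finitely presented, noncommutative form of the orthogonality of the pure-injective objects attached to distinct homological primes; compare \cite{BKS19,Bal20}.

\begin{lemma}
\label{separate}
Let $\bS_1 \neq \bS_2$ be maximal Serre ideals. There is a morphism $a : \unit \to A$ in $\bC$ that is injective at $\bS_1$ and zero at $\bS_2$.
\end{lemma}

\begin{proof}
Call $G \in \modC$ {\em good} if there is a morphism $u : \unit \to U$, injective at $\bS_1$, such that $\hat u \otimes \id_G : G \to \hat U \otimes G$ vanishes in $(\modC)/\bS_2$. We must show that $\hat\unit$ is good.

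Objects of $\bS_2$ are good, with $u=\id$. Next let $G \in \bS_1$, and write $G=\im \hat f$ with $f : A \to B$. Then $f$ and $f'$ are zero at $\bS_1$. Complete $f'$ to a triangle
\[
A \otimes {}^*B \xrightarrow{f'} \unit \xrightarrow{u} U \to \Sigma(A \otimes {}^*B).
\]
The morphism $u$ is injective at $\bS_1$, and $(u \otimes \id_B)f=0$ by \eqref{mate}. Since $\hat U \otimes G$ embeds in $\hat U \otimes \hat B$, we get $\hat u \otimes \id_G=0$. So $G$ is good.

Now let $0 \to G' \to G \to G'' \to 0$ be exact, where $G'$ and $G''$ are good by means of $u' : \unit \to U'$ and $u'' : \unit \to U''$. Modulo $\bS_2$, the map $\hat u'' \otimes \id_G$ factors through $\hat U'' \otimes G'$, on which $\id \otimes \hat u' \otimes \id$ vanishes. Thus $\hat u'' \otimes \hat u' \otimes \id_G$ vanishes modulo $\bS_2$. Moreover $u'' \otimes u'=(\id \otimes u')u''$ is injective at $\bS_1$. So $G$ is good.

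The objects having a finite filtration with factors in $\bS_1 \cup \bS_2$ form a Serre ideal that strictly contains $\bS_1$. It contains $\hat\unit$, and all its objects are good.
\end{proof}

\section{Braid group actions}
\label{sec3}

Let $\ZZ(\bC)$ be the Drinfeld center of the monoidal category $\bC$. We use it only as a $k$-linear braided category, and we omit the forgetful functor from the notation. Write $\Br_n$ and $\Sy_n$ for the braid group and the symmetric group, both trivial for $n=0$.

For $X \in \ZZ(\bC)$, the braiding gives an algebra map $k\Br_n \to \End_\bC(X^{\otimes n})$. Let $d_n(X)$ be the dimension of its image. For a Serre ideal $\bS$, define the two-sided ideal
\[
N_n(X,\bS)=\{\beta \in k\Br_n : \beta \text{ acts on } X^{\otimes n} \text{ by a morphism that is zero at } \bS\}.
\]
Up to nilpotents, this ideal depends only on $\h^{-1}(\bS)$.

\begin{lemma}
\label{fitting}
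Suppose that $\bS_1$ and $\bS_2$ lie over the same thick ideal, and that $d_n(X)<\infty$. Then every element of $N_n(X,\bS_1)$ has a power in $N_n(X,\bS_2)$.
\end{lemma}

\begin{proof}
Let $\beta \in N_n(X,\bS_1)$ act by $\alpha \in \End_\bC(X^{\otimes n})$. The algebra $k[\alpha]$ is finite-dimensional and commutative. So for some $r \geq 1$, the ideal $\alpha^r k[\alpha]$ is generated by an idempotent $e$. Being a multiple of $\alpha$, the morphism $e$ is zero at $\bS_1$. Hence $1-e$ is invertible at $\bS_1$, and therefore at $\bS_2$ by \eqref{inv}. Since $\alpha^r(1-e)=0$, the morphism $\alpha^r$ is zero at $\bS_2$.
\end{proof}

\begin{definition}
A {\em central triangle} is a pair of morphisms $\unit \xrightarrow{b} X \xrightarrow{c} Y$ in $\ZZ(\bC)$ that extends to a distinguished triangle of $\bC$.
\end{definition}

For $X \in \ZZ(\bC)$ and $J \subseteq \{1,\dots,n\}$, let $X^J \cong X^{\otimes |J|}$ be the summand of $(\unit \oplus X)^{\otimes n}$ with $X$ in the positions of $J$ and $\unit$ elsewhere. The decomposition
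\[
(\unit \oplus X)^{\otimes n}=\bigoplus_{j=0}^n X^{(j)}, \qquad X^{(j)}=\bigoplus_{|J|=j} X^J,
\]
is stable under $\Br_n$.

\begin{lemma}
\label{triangle}
Let $\unit \xrightarrow{b} X \xrightarrow{c} Y$ be a central triangle and $\bS$ a Serre ideal.
\begin{enumerate}
\item[(a)] If $b$ is zero at $\bS$, then $N_n(Y,\bS) \subseteq N_n(X,\bS)$.
\item[(b)] If $b$ is injective at $\bS$, then $N_n(X,\bS) \subseteq N_n(\unit \oplus Y,\bS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the long exact sequence, $c$ is injective at $\bS$. So is $c^{\otimes n} : X^{\otimes n} \to Y^{\otimes n}$, which is $\Br_n$-equivariant.

(b) Since $\Sigma b$ is injective at $\bS$, the morphism $c$ is surjective at $\bS$. Fix $j$. The $n$-th tensor powers of the central morphisms $(b,\id) : \unit \oplus X \to X$ and $\id \oplus c : \unit \oplus X \to \unit \oplus Y$ restrict to $\Br_n$-equivariant morphisms
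\[
\pi : X^{(j)} \to X^{\otimes n}, \qquad \gamma : X^{(j)} \to Y^{(j)}.
\]
The morphism $\gamma$ is surjective at $\bS$.

For $|J|=j$, let $W^J$ be the $n$-fold tensor product with $Y$ in the positions of $J$ and $X$ elsewhere. Applying $c$ in the positions of $J$ gives a morphism $X^{\otimes n} \to W^J$. Applying $b$ in the other positions gives a morphism $Y^J \to W^J$. These assemble into
\[
q : X^{\otimes n} \to \bigoplus_{|J|=j} W^J, \qquad \iota : Y^{(j)} \to \bigoplus_{|J|=j} W^J,
\]
where $\iota$ is diagonal and injective at $\bS$.

We have $q\pi=\iota\gamma$. Indeed, the diagonal components agree. If $J' \neq J$ both have $j$ elements, then the component $X^{J'} \to W^J$ of $q\pi$ has the tensor factor $cb=0$ at each position of the nonempty set $J \setminus J'$.

Now let $\beta \in N_n(X,\bS)$. Then
\[
\iota\beta\gamma=\iota\gamma\beta=q\pi\beta=q\beta\pi
\]
is zero at $\bS$. Since $\iota$ is injective and $\gamma$ is surjective at $\bS$, the action of $\beta$ on $Y^{(j)}$ is zero at $\bS$.
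\end{proof}

For a vector space $V$, let $\Br_n$ act on $V^{\otimes n}$ by permuting the factors.

\begin{lemma}
\label{addunit}
Let $Y \in \ZZ(\bC)$, and let $V$ be a finite-dimensional vector space. Suppose that for all $j$, every element of $N_j(Y,\bS)$ acts nilpotently on $V^{\otimes j}$. Then for all $n$, every element of $N_n(\unit \oplus Y,\bS)$ acts nilpotently on $(k \oplus V)^{\otimes n}$.
\end{lemma}

\begin{proof}
Braiding with the unit object is trivial. So a braid with underlying permutation $w$ maps $Y^J$ to $Y^{w(J)}$ by the braid obtained on deleting the strands that start outside $J$. It follows that $\beta \in k\Br_n$ acts on $Y^{(j)}$ through a square matrix $\Delta_j(\beta)$ of size $\binom nj$ with entries in $k\Br_j$. This matrix depends only on $\beta$ and $j$. In particular, it also describes the action on the summand $V^{(j)}$ of $(k \oplus V)^{\otimes n}$.

If $\beta \in N_n(\unit \oplus Y,\bS)$, then all entries of $\Delta_j(\beta)$ lie in $N_j(Y,\bS)$. The image of $N_j(Y,\bS)$ in $\End_k(V^{\otimes j})$ is a nil ideal of the finite-dimensional image of $k\Br_j$, and so it is a nilpotent ideal. Hence $\Delta_j(\beta)$ acts nilpotently on $V^{(j)}$ for each $j$.
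\end{proof}

We can now prove the lower bound on which Theorems A and B rest.

\begin{theorem}
\label{key}
Let $\bS_1$ and $\bS_2$ be proper Serre ideals lying over the same thick ideal. Let $\unit \xrightarrow{b} X \to Y$ be a central triangle such that $b$ is injective at $\bS_1$ and zero at $\bS_2$. Suppose that $d_n(X)$ and $d_n(Y)$ are finite for all $n$. Then
\[
d_n(Y) \geq \dim\big(k\Sy_n/\rad k\Sy_n\big) \quad \text{for all } n.
\]
\end{theorem}

\begin{proof}
We prove the following statement by induction on $m$:
\begin{equation}
\label{claim}
\text{for all } n, \text{ every element of } N_n(Y,\bS_1) \text{ acts nilpotently on } (k^m)^{\otimes n}.
\end{equation}
For $m=0$ only $n=0$ needs attention, and $N_0(Y,\bS_1)=0$ because $\bS_1$ is proper.

Assume \eqref{claim} for $m$, and let $\beta \in N_n(Y,\bS_1)$. By Lemmas \ref{fitting} and \ref{triangle}(a), a power of $\beta$ lies in
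\[
N_n(Y,\bS_2) \subseteq N_n(X,\bS_2).
\]
By Lemma \ref{fitting} with $\bS_1$ and $\bS_2$ exchanged, and Lemma \ref{triangle}(b), a further power lies in
\[
N_n(X,\bS_1) \subseteq N_n(\unit \oplus Y,\bS_1).
\]
By Lemma \ref{addunit}, that power acts nilpotently on $(k^{m+1})^{\otimes n}$, and hence so does $\beta$. This proves \eqref{claim}.

Take $m=n$. The module $(k^n)^{\otimes n}$ contains the regular representation of $\Sy_n$. So the image of $N_n(Y,\bS_1)$ under the surjection $k\Br_n \to k\Sy_n$ is a nil ideal, and it lies in the radical. The kernel of $k\Br_n \to \End_\bC(Y^{\otimes n})$ is contained in $N_n(Y,\bS_1)$. Therefore the image of this map surjects onto $k\Sy_n/\rad k\Sy_n$.
\end{proof}

\section{Growth vs Nerves of Steel}
\label{sec4}

In characteristic zero the bound of Theorem \ref{key} is $n!$. In positive characteristic we use blocks of defect zero. The partitions below are familiar from J.~H.~Smith's construction of finite complexes \cite[Appendix C]{Rav92}.

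\begin{lemma}
\label{specht}
There is a constant $\kappa>0$, depending only on the characteristic of $k$, such that $\dim(k\Sy_n/\rad k\Sy_n) \geq (\kappa n)^n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
In characteristic zero use $n! \geq (n/e)^n$. In characteristic $p$, let $r \geq 1$ and consider the partition
\[
\lambda=\big((p-1)r,\ (p-1)(r-1),\ \dots,\ p-1\big)
\]
of $n=(p-1)r(r+1)/2$. Consider a box in row $i$ and column $(p-1)(t-1)+s$, where $1 \leq s \leq p-1$. Its leg has length $l=r+1-t-i$ and its arm has length $(p-1)(l+1)-s$. So its hook length is $p(l+1)-s$, which is prime to $p$ and less than $pr$.

By the hook length formula, the dimension $f^\lambda$ of the Specht module is divisible by the full power of $p$ in $n!$, and $f^\lambda \geq n!/(pr)^n$. By the theorem of Brauer and Nesbitt on characters of defect zero \cite[Proposition 46]{Ser77}, the reduction of this module modulo $p$ is absolutely simple. Since $(pr)^2 \leq 4pn$, we obtain
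\[
\dim(k\Sy_n/\rad k\Sy_n) \geq (f^\lambda)^2 \geq \frac{(n/e)^{2n}}{(4pn)^n}=\Big(\frac{n}{4pe^2}\Big)^n. \qedhere
\]
\end{proof}

\begin{proposition}
\label{criterion}
Let $\unit \xrightarrow{b} X \to Y$ be a central triangle in which $X$ and $Y$ have subfactorial growth. If $b$ is injective at a proper Serre ideal $\bS_1$ and zero at a proper Serre ideal $\bS_2$, then $\h^{-1}(\bS_1) \neq \h^{-1}(\bS_2)$.
\end{proposition}

\begin{proof}
Otherwise Theorem \ref{key} and Lemma \ref{specht} give $d_n(Y)^{1/n} \geq \kappa n$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\bS_1 \neq \bS_2$ be homological primes. They are maximal by Lemma \ref{max}(b). So Lemma \ref{separate} gives a morphism $a : \unit \to A$ that is injective at $\bS_1$ and zero at $\bS_2$. The braiding defines a braided functor $\bC \to \ZZ(\bC)$, which makes $\unit \to A \to \operatorname{cone}(a)$ a central triangle. By Proposition \ref{criterion}, $\phi(\bS_1) \neq \phi(\bS_2)$. Now apply Remark \ref{reduce}.
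\end{proof}

\section{Nerves of Steel for finite tensor categories}
\label{sec5}

In this section and the next, $k$ is perfect and $\bT$ is a finite tensor category over $k$. Thus $\bT$ is a $k$-linear rigid monoidal category with $\End(\unit)=k$, equivalent as a linear category to the finite-dimensional modules over a finite-dimensional algebra. Its tensor product is exact, its unit is simple, and its projective and injective objects coincide \cite{EO04,EGNO}.

We take $\bC=\uT$. Its morphisms are represented by morphisms of $\bT$, and short exact sequences in $\bT$ give distinguished triangles. Half-braidings descend to $\uT$, so there is a braided functor $\ZZ(\bT) \to \ZZ(\uT)$.

Our task is to replace the morphism of Lemma \ref{separate} by a central one. For $M \in \bT$, the end
\[
E(M)=\int_{X \in \bT} X \otimes M \otimes X^*
\]
is the object representing $N \mapsto \Nat(N \otimes -,\, - \otimes M)$. When these ends exist, the forgetful functor $\ZZ(\bT) \to \bT$ has a right adjoint $I$, and $E$ is the composite of $I$ with the forgetful functor. This is due to Day and Street \cite{DS07}; see \cite[Sections 3.1 and 3.2]{Shi17}. We need a filtration of $E$ that is natural in $M$. Composition factors of related coends are computed in \cite[Section 4]{Shi17}.

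\begin{proposition}
\label{filtration}
The ends $E(M)$ exist. There are objects $B,B' \in \bT$ and subfunctors
\[
0=E_0 \subseteq E_1 \subseteq \dots \subseteq E_\ell=E
\]
such that each $E_i/E_{i-1}$ is a direct summand of a finite sum of copies of the functor $B \otimes - \otimes B'$.
\end{proposition}

\begin{proof}
Let $Q$ be a projective generator and $\Lambda=\End(Q)$. Let $\mathfrak r=\rad \Lambda$, and choose $\ell$ with $\mathfrak r^\ell=0$. The algebra $\Lambda$ acts on $Q$ from the left and on $Q^*$ from the right. So $\Lambda^e=\Lambda \otimes_k \Lambda^{\rm op}$ acts on $Q \otimes M \otimes Q^*$. For a finite-dimensional $\Lambda^e$-module $V$, put
\[
E_V(M)=\Hom_{\Lambda^e}(V,\ Q \otimes M \otimes Q^*) \in \bT .
\]
This object is computed as a kernel from a finite free presentation of $V$. Its right derived functors in $V$ are computed from a free resolution.

A morphism $N \to E_\Lambda(M)$ is a morphism $N \otimes Q \to Q \otimes M$ commuting with $\Lambda$. Since $N \otimes -$ and $- \otimes M$ are right exact, this is the same as a natural transformation between them. So $E$ exists and equals $E_\Lambda$.

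Let $V_0=\Lambda/\mathfrak r \otimes_k \Lambda/\mathfrak r$. Take resolutions $L$ and $L'$ of $\Lambda/\mathfrak r$ by finitely generated free left and right modules. Then $L \otimes_k L'$ resolves $V_0$, and
\[
\Hom_{\Lambda^e}(L \otimes_k L',\ Q \otimes M \otimes Q^*)=\Hom_\Lambda(L,Q) \otimes M \otimes \Hom_{\Lambda^{\rm op}}(L',Q^*).
\]
The two outer complexes on the right have cohomology only in degree $0$. To see this, apply the faithful exact functor $\Hom(Q,-)$. The left module $\Hom(Q,Q)=\Lambda$ is injective because $\Lambda$ is self-injective. The right module $\Hom(Q,Q^*)$, with the action coming from $Q^*$, is identified by duality with $\Hom(Q,{}^*Q)$, with the action coming from the source. It is injective because ${}^*Q$ is injective in $\bT$.

Let $B$ and $B'$ be the cohomology objects in degree $0$. As the tensor product is exact, $E_{V_0}(M) \cong B \otimes M \otimes B'$ naturally in $M$, and the higher derived functors vanish at $V_0$.

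Since $k$ is perfect, the algebra $(\Lambda/\mathfrak r)^e$ is semisimple. So every finite-dimensional module over it is a summand of a finite sum of copies of $V_0$. Every finite-dimensional $\Lambda^e$-module is an iterated extension of such modules. Hence the higher derived functors vanish everywhere, and $V \mapsto E_V(M)$ is exact. Put $E_i=E_{\Lambda/\mathfrak r^i}$. Then $E_i/E_{i-1} \cong E_{\mathfrak r^{i-1}/\mathfrak r^i}$ has the required form.
\end{proof}

Fix $\ell$ as in the proposition. A morphism that is zero at $\bS$ is sent by $E$ to a morphism that lowers the filtration modulo $\bS$. This gives the following lemma.

\begin{lemma}
\label{lower}
Let $\bS$ be a Serre ideal, and let $g_1,\dots,g_\ell$ be composable morphisms of $\bT$, each of which is zero at $\bS$. Then $E(g_\ell \cdots g_1)$ is zero at $\bS$.
\end{lemma}

\begin{proof}
Let $H$ be the composite $\bT \to \uT \to ({\sf mod}\text{-}\uT)/\bS$. It sends short exact sequences to sequences that are exact in the middle. Let $G_i(M)$ be the image of $HE_i(M) \to HE(M)$, so that $G_0=0$ and $G_\ell=HE$.

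Suppose that $g : M \to M'$ is zero at $\bS$. So is $\id_B \otimes g \otimes \id_{B'}$, and hence so is $(E_i/E_{i-1})(g)$. By naturality, the composite
\[
HE_i(M) \to HE_i(M') \to H(E_i/E_{i-1})(M')
\]
vanishes. The image of the first map therefore lies in the image of $HE_{i-1}(M')$. Thus $HE(g)$ maps $G_i(M)$ into $G_{i-1}(M')$. A composite of $\ell$ such maps is zero.
\end{proof}

For $a : \unit \to M$ in $\bT$, let $a^\sharp : \unit \to I(M)$ be the adjoint morphism in $\ZZ(\bT)$. If $\varepsilon : E \to \id$ is the counit, then
\begin{equation}
\label{sharp}
a=\varepsilon_M \circ a^\sharp, \qquad (g \circ a)^\sharp=I(g) \circ a^\sharp .
\end{equation}

\begin{lemma}
\label{central}
For $A \in \bT$, the objects $A$ and $E(A \otimes A^*)$ generate the same thick ideal of $\uT$. Consequently, the homological primes of $\uT$ are the maximal Serre ideals.
\end{lemma}

\begin{proof}
Let $Z=E(A \otimes A^*)$. By Proposition \ref{filtration}, $Z$ lies in the thick ideal generated by $A$. By \eqref{sharp}, $\coev : \unit \to A \otimes A^*$ factors through $Z$. So
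\[
\id_A=(\id_A \otimes \ev)\circ(\coev \otimes \id_A)
\]
factors through $Z \otimes A$, and $A$ lies in the thick ideal generated by $Z$. Since $Z$ has a half-braiding, Lemma \ref{max} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\bS_1 \neq \bS_2$ be homological primes of $\uT$. By Lemmas \ref{central} and \ref{separate}, there is a morphism $a : \unit \to A$ in $\bT$ that is injective at $\bS_1$ and zero at $\bS_2$. The power $a^{\otimes \ell}$ is the composite of the $\ell$ morphisms $\id_{A^{\otimes i}} \otimes a$, $0 \leq i<\ell$. Each of them is injective at $\bS_1$ and zero at $\bS_2$. Put
\[
X=I(A^{\otimes \ell}), \qquad b=(a^{\otimes \ell})^\sharp : \unit \to X.
\]
By \eqref{sharp}, $\varepsilon \circ b=a^{\otimes \ell}$, so $b$ is injective at $\bS_1$. Also $b=I(a^{\otimes \ell}) \circ \id_\unit^\sharp$, so $b$ is zero at $\bS_2$ by Lemma \ref{lower}.

Since $b$ is injective at a proper Serre ideal, it is nonzero. So it is a monomorphism in $\bT$, because $\unit$ is simple. Let $Y$ be its cokernel in $\ZZ(\bT)$. The forgetful functor is exact, so $\unit \to X \to Y$ is a central triangle for $\uT$.

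Let $\len$ denote length in $\bT$, and let $c$ be the largest length of a tensor product of two simple objects. Then $\len(M \otimes M') \leq c\,\len(M)\len(M')$. There is also a constant $c'$ with $\dim \End(M) \leq c' \len(M)^2$ for all $M$. So $\dim \End(M^{\otimes n})$ is exponentially bounded for every $M \in \bT$. In particular, $X$ and $Y$ have subfactorial growth.

Proposition \ref{criterion} now gives $\phi(\bS_1) \neq \phi(\bS_2)$. The theorem follows from Remark \ref{reduce} and Lemma \ref{central}.
\end{proof}

\section{Residue functors and nilpotence}
\label{sec6}

By Theorem A, each prime $\bP$ of $\uT$ has a canonical residue functor $\uT \to ({\sf mod}\text{-}\uT)/\bS_\bP$. We show that these functors detect nilpotence. After a reduction to central morphisms, the argument follows Balmer's proof in the symmetric case \cite{Bal20}.

\begin{theorem}
\label{nilpotence}
If a morphism $f$ of $\uT$ is zero at $\bS_\bP$ for every $\bP \in \Spc \uT$, then $f^{\otimes n}=0$ for some $n$.
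\end{theorem}

\begin{proof}
Represent $f$ in $\bT$, and write $g=f^{\otimes \ell} : A \to A'$. Put
\[
a=(g \otimes \id_{A^*}) \circ \coev_A, \qquad b=a^\sharp : \unit \to X=I(A' \otimes A^*).
\]
The morphism $g \otimes \id_{A^*}$ is a composite of $\ell$ morphisms of the form $\id \otimes f \otimes \id$. By \eqref{sharp} and Lemma \ref{lower}, $b$ is zero at every maximal Serre ideal.

Let $\bN$ be the class of $G \in {\sf mod}\text{-}\uT$ such that $\hat b^{\otimes m} \otimes \id_G=0$ for some $m$. It is closed under subobjects and quotients because $\hat X \otimes -$ is exact. It is closed under extensions by the argument in Lemma \ref{separate}. It is clearly a right ideal, and it is a left ideal because $b$ is central. It contains $K=\ker \hat b$, since $\hat X \otimes K$ embeds in $\hat X$.

If $\bN$ were proper, it would lie in a maximal Serre ideal. There $b$ would be both injective and zero, which is impossible. So $\hat\unit \in \bN$, that is, $b^{\otimes m}=0$ in $\uT$ for some $m$.

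The morphism $g$ factors through $a \otimes \id_A$, hence through $b \otimes \id_A$. Since $b$ is central, $(b \otimes \id_A)^{\otimes m}$ is isomorphic to $b^{\otimes m} \otimes \id_{A^{\otimes m}}=0$. Therefore $f^{\otimes \ell m}=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) By Lemma \ref{functor}, the Serre ideals of the two functors are maximal and lie over the same thick ideal. They are equal by Theorem A.

(b) If $H_i$ has kernel $\bP$, then $\bS_{H_i} \subseteq \bS_\bP$ by Theorem A. So $f$ is zero at every $\bS_\bP$, and Theorem \ref{nilpotence} applies.
\end{proof}

\section{Examples and the three spectra}
\label{sec7}

\begin{example}
{\bf [Finite-dimensional Hopf Algebras]} Theorem A applies to the stable module category of every finite-dimensional Hopf or quasi-Hopf algebra over a perfect field. This includes small quantum groups and their Borel subalgebras at all roots of unity and in all characteristics, bosonizations of finite-dimensional Nichols algebras over finite groups, and Drinfeld doubles of arbitrary finite group schemes. Over such a field it also recovers Nerves of Steel in \cite[Examples 9.2--9.4]{NVY} without the stratification theorems used there.
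\end{example}

\begin{example}
{\bf [Braided Categories of Moderate Growth]} Let $\bA$ be an essentially small $k$-linear additive rigid braided category in which $\dim \End(X^{\otimes n})$ is exponentially bounded for each $X$. A braid acts on the $n$-th tensor power of a bounded complex $X^\bullet$ by a chain map. Hence
\[
d_n(X^\bullet) \leq \dim \End_\bA\Big(\big(\textstyle\bigoplus_i X^i\big)^{\otimes n}\Big).
\]
So Theorem B applies to $K^b(\bA)$ and to its quotient by any thick ideal. This covers the bounded derived category of every braided tensor category of moderate growth. In particular, it covers the derived and stable categories of finite-dimensional type 1 modules over Lusztig's quantum groups at roots of unity.
\end{example}

\begin{example}
\label{motzkin}
{\bf [Motzkin Diagrams]} The following is a planar variant of Coulembier's construction \cite{Cou}. Let $k=\mathbb C$. Consider the monoidal category with objects $X^{\otimes n}$, $n \geq 0$, in which $\Hom(X^{\otimes m},X^{\otimes n})$ has as a basis the Motzkin diagrams \cite{BH14}. These are the noncrossing partial matchings of $m$ points on the bottom and $n$ points on the top of a rectangle. An unmatched point is drawn as a short strand ending in a dot. When diagrams are composed, a closed loop is given the value $4$, and a strand with a dot at both ends is given the value $0$.

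Let $\bM$ be the idempotent completion of the additive closure of this category. Cups and caps make $X$ self-dual, so $\bM$ and $K^b(\bM)$ are rigid. Let $b : \unit \to X$ be the diagram consisting of one dotted strand.
\end{example}

\begin{proof}[Proof of Theorem D]
We show that $K^b(\bM)$ has the stated properties. The growth bound follows from $\dim \Hom(X^{\otimes m},X^{\otimes n}) \leq 3^{m+n}$.

Let $\mathbf{TL}$ be the additive idempotent complete Temperley--Lieb category with generator $Y$ and loop value $2$. It is semisimple, with simple objects $Y_0=\unit, Y_1, Y_2, \dots$. The object $Y_n$ occurs once in $Y^{\otimes n}$ and does not occur in lower powers.

Give $\mathbb C^2$ a nondegenerate symmetric bilinear form, and choose an isotropic vector $v \neq 0$. For $t \in \{0,1\}$ there is a monoidal functor
\[
\Phi_t : \bM \to \mathbf{TL}, \qquad X \mapsto Y \oplus (\mathbb C^2 \otimes \unit), \qquad b \mapsto tv,
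\]
which sends the cup and cap to the sums of those of $Y$ and $\mathbb C^2$. Indeed, a loop has value $2+2$, dots slide around caps because the form is symmetric, and a strand with two dots has value $0$ because $v$ is isotropic. Applying $\Phi_t$ and taking total cohomology gives a monoidal homological functor $H_t$ from $K^b(\bM)$ to graded objects of $\mathbf{TL}$. We claim that its kernel is zero.

Put $\mu_n=\Hom(Y_n,\Phi_t(-))$. Then $\mu_n(X^{\otimes n})=\mathbb C$, and $\mu_n(X^{\otimes m})=0$ for $m<n$. Every diagram in $\End(X^{\otimes n})$ other than the identity factors through a lower power of $X$. So the morphisms factoring through sums of lower powers form an ideal of codimension one in $\End(X^{\otimes n})$. In a decomposition of the identity into primitive orthogonal idempotents, exactly one lies outside this ideal. Let $D_n$ be its image. Then $\mu_n(D_n)=\mathbb C$, and the other indecomposable summands of $X^{\otimes n}$ occur in lower powers. Thus the $D_n$ are all the indecomposable objects of the Krull--Schmidt category $\bM$.

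Represent a nonzero object of $K^b(\bM)$ by a minimal complex, so that no component of its differential between indecomposable summands is invertible. Let $n$ be the largest integer such that $D_n$ occurs in it. The functor $\mu_n$ kills $D_m$ for $m<n$. It also kills the noninvertible endomorphisms of $D_n$, since they are nilpotent. So $\mu_n$ sends our complex to a nonzero complex with zero differential. This proves the claim.

By Lemmas \ref{functor} and \ref{max}(a), $\bS_{H_0}$ and $\bS_{H_1}$ are homological primes, and both lie over the zero ideal. They are different because $H_0(b)=0$ and $H_1(b) \neq 0$.
\end{proof}

We return to the three spectra in \eqref{three}. By Theorem A the first two coincide, so over a perfect field \cite[Conjecture 9.1]{NVY} is reduced to its assertion about $\rho$ and $\eta$. In particular, the uniformity and stratification hypotheses (iii) and (iv) of \cite[Theorem 9.5]{NVY}, which serve there only to control $\phi$, can be omitted.

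\end{document}
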